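\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\MA}{\mathbb{A}}
\newcommand{\MF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tv}[1]{[\![#1]\!]}

\title{First-order classification of free associative algebras\\ over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the elementary equivalence problem for non-commutative free associative algebras over arbitrary commutative rings. Two such algebras have the same first-order theory exactly when their ranks are equal or both infinite and their coefficient rings are equivalent in a local form of the weak second order logic, in which the length of a list is a locally constant function on the spectrum. For rings without non-trivial idempotents this is the usual weak second order logic, and in general it is strictly weaker. We describe all rings elementarily equivalent to a given free algebra of finite or infinite rank, with no finiteness assumption on the ring. In each finite rank one sentence, independent of the coefficients, singles out the free algebras among the rings finitely generated over their centers. Finally, a para-free algebra elementarily equivalent to a free non-unitary algebra of finite rank at least two over a field is free. This solves a problem of Kharlampovich and Myasnikov.
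\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we classify, up to elementary equivalence, the free associative algebras $\MA_R(X)$ with basis $X$ over an arbitrary commutative ring $R$, and we describe all models of their first-order theories. The ring $R$ may be finite and may contain nilpotents and idempotents, and $X$ may be infinite. We always assume $|X|\geq 2$. In rank one the algebra is commutative, and even its isomorphism type does not determine $R$ \cite{Hochster}.

Our starting point is the work of Kharlampovich and Myasnikov \cite{KM}, which followed that of Bauval \cite{Bauval} on polynomial rings. For an infinite field $K$ they proved two theorems. The first says that, for a field $K'$, one has $\MA_K(X)\equiv\MA_{K'}(Y)$ precisely when the ranks are equal or both infinite and $HF(K)\equiv HF(K')$, that is, the fields have the same weak second order theory. The second says that, for finite $X$, a ring $B\equiv \MA_K(X)$ with a Noetherian proper centralizer is itself free. For infinite $K$ and finite $X$ the algebra is in fact bi-interpretable with the list superstructure of $K$; see \cite[Theorem 20]{KMS}. In that case a description of all models follows from the general scheme of Daniyarova and Myasnikov \cite{DM}, which was carried out for polynomial rings by Myasnikov and Nikolaev \cite{MN}. Finitely generated commutative rings and algebras are treated in \cite{AKNS,DFI}.

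Over a general ring the criterion $HF(R)\equiv HF(R')$ is false (Remark \ref{re:boolean}). The correct invariant is the theory of a structure $L(R)$ of finite lists over $R$ whose positions are locally constant functions $\operatorname{Spec}R\to\N$. Our main result (Theorem \ref{th:tarski}) is that for all non-zero commutative rings $R,R'$
\[
\MA_R(X)\equiv\MA_{R'}(Y)\iff L(R)\equiv L(R')\ \text{ and }\ \min(|X|,\aleph_0)=\min(|Y|,\aleph_0).
\]
For Noetherian rings the first condition means that the connected components can be matched so as to have the same weak second order theories (Corollary \ref{co:noetherian}). Finite ranks are already separated by positive $\forall\exists$-sentences, and one block of quantifiers does not suffice (Theorem \ref{th:rank}).

We then remove all the hypotheses from the second theorem of \cite{KM}. In finite rank the rings elementarily equivalent to $\MA_R(X)$ are exactly the non-standard free algebras over the models of $Th(L(R))$ (Theorem \ref{th:models}). Such a ring is free if and only if it is finitely generated over its center, and a single sentence which does not depend on $R$ is responsible for this (Theorem \ref{th:sentence}). Thus the classification of finitely generated algebras, for the sake of which Problem 2 of \cite{KM} was posed, holds whatever the answer to that problem. In infinite rank the models are the unions of non-standard free algebras that have an extension property of every finite depth (Theorem \ref{th:infinite}). Here a Noetherian centralizer no longer forces freeness. For countably generated algebras it forces projectivity (Theorem \ref{th:standard-infinite}), and we leave open whether these are free. Section \ref{se:nonunitary} treats non-unitary algebras and solves Problem 3 of \cite{KM}, on para-free algebras (Theorem \ref{th:nonunitary}).

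The proofs in \cite{KM} use Bergman's centralizer theorem, unique factorization in $K[t]$ and evaluation at infinitely many scalars. None of these is available over a general ring. We replace them by one linear equation (Lemma \ref{le:pol}), which defines the evaluation of polynomials at arbitrary elements of the algebra, and by a coding of finite sequences that needs no basis (Theorem \ref{th:lists}).

\section{Preliminaries}

\subsection{Interpretations}

Rings are associative and are viewed in the language $\{+,\cdot\}$. By $R,R'$ we denote non-zero commutative unitary rings, by $K,K'$ fields, and by $X,Y$ sets with at least two elements, called \emph{letters}. The ring $R$ is \emph{connected} if $0$ and $1$ are its only idempotents. A \emph{proper centralizer} is the centralizer of a non-central element.

\emph{Definable} and \emph{interpretable} mean without parameters, unless parameters are mentioned. \emph{Uniformly} means that the formulas depend neither on the rings nor on $X$. If some formulas interpret $\mathcal A$ in $\mathcal B$, then in every $\mathcal B'\equiv\mathcal B$ they interpret a structure $\mathcal A'\equiv\mathcal A$.

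We also use \emph{Fra\"{\i}ss\'e's criterion}. Let $I_0,I_1,\ldots$ be non-empty sets of isomorphisms from subrings of $A$ to subrings of $B$. Suppose that every map in $I_{k+1}$ extends to a map in $I_k$ whose domain contains a prescribed element of $A$, and also to one whose image contains a prescribed element of $B$. Then $A\equiv B$. See \cite{Hodges} for both facts.

\subsection{Local weak second order logic}

Let $\N_R$ be the semiring of locally constant functions $\operatorname{Spec}R\to\N$. We denote its elements by $\iota,\kappa,\mu,\nu$ and identify $\N$ with the constant functions. Every $\nu$ takes only finitely many values. Functions on $\N$ are extended to $\N_R$ pointwise, and $\nu\leq\mu$ means that $\mu=\nu+\kappa$ for some $\kappa$. For a relation $\theta$ on $\N$, let $\tv{\theta(\bar\nu)}\in R$ be the idempotent of the clopen set on which $\theta(\bar\nu)$ holds. So $\nu$ amounts to the sequence of orthogonal idempotents $\tv{\nu=i}$, $i\in\N$, almost all zero and with sum $1$.

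\begin{definition}
Let $D$ be a unitary ring with center $R$, and let $D^{(\N)}$ be the set of sequences $s=(s_0,s_1,\ldots)$ in $D$ with almost all terms zero. Put
\[
s[\nu]=\sum_{i\in\N}\tv{\nu=i}\,s_i\qquad(\nu\in\N_R).
\]
The \emph{local list superstructure} $L(D)$ has three sorts, the ring $D$, the semiring $\N_R$ and the set $D^{(\N)}$, together with the function $(s,\nu)\mapsto s[\nu]$.
\end{definition}

Restricting to central elements and to sequences of central elements, we see that $L(R)$ is a uniformly definable substructure of $L(D)$.

Call $F:\N_R^k\to D$ \emph{local} if $\tv{\bar\nu=\bar n}F(\bar\nu)=\tv{\bar\nu=\bar n}F(\bar n)$ for all $\bar\nu\in\N_R^k$ and $\bar n\in\N^k$. A local function is determined by its values on $\N^k$. For a local function of one variable put
\[
\sum_{\iota<\nu}F(\iota)=\sum_n\tv{\nu=n}\sum_{i<n}F(i),\qquad
\prod_{\iota<\nu}F(\iota)=\sum_n\tv{\nu=n}F(0)\cdots F(n-1).
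\]
The functions $\nu\mapsto s[\nu]$ are local. Since the idempotents are central, locality is preserved by ring operations, by substitution of pointwise functions, and by these bounded sums and products.

\begin{lemma}\label{le:recursion}
The following hold uniformly.
\begin{itemize}
\item[1)] The pointwise extension of a computable function $\N^k\to\N$ is definable in the semiring $\N_R$.
\item[2)] For a decidable relation $\theta$, the map $\bar\nu\mapsto\tv{\theta(\bar\nu)}$ is definable in $L(D)$.
\item[3)] If a local function $F$ is definable in $L(D)$ with parameters, then $\sum_{\iota<\nu}F(\iota)$ and $\prod_{\iota<\nu}F(\iota)$ are definable functions of $\nu$ and of those parameters.
\end{itemize}
\end{lemma}
\begin{proof}
1) By Matiyasevich's theorem \cite{Mat}, the graph is defined in $\N$ by a formula $\exists\bar m\,(P=Q)$, where $P,Q$ are polynomials with coefficients in $\N$. Such a formula holds in $\N_R$ if and only if it holds at every point of $\operatorname{Spec}R$. Indeed, witnesses can be chosen separately on the finitely many clopen sets on which the arguments are constant.

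2) The sequence $\delta=(1,0,0,\ldots)$ is defined by $\delta[0]=1$ and $\forall\iota\ \delta[\iota+1]=0$. We have $\tv{\theta(\bar\nu)}=\delta[\chi(\bar\nu)]$, where $\chi$ is a computable function whose zero set is $\theta$.

3) Consider the conditions
\[
s[0]=0,\qquad \forall\iota\quad \tv{\iota<\nu}\bigl(s[\iota+1]-s[\iota]-F(\iota)\bigr)=0 .
\]
By locality they hold for every $s$ with $s_m=\sum_{i<m}F(i)$ for $m\leq\max\nu$. Conversely, multiplying them by $\tv{\nu=n}$ and taking $\iota=0,\ldots,n-1$, we see that they imply $s[\nu]=\sum_{\iota<\nu}F(\iota)$. For products use $s[0]=1$ and $s[\iota+1]-s[\iota]F(\iota)$.
\end{proof}

The weak second order theory of $R$ is the first-order theory of the structure $HF(R)$ of hereditarily finite sets over $R$. This structure and the list superstructure $S(R,\N)$ are uniformly interpretable in each other \cite[Lemma 2]{KM}. Here $S(R,\N)$ consists of $R$, the arithmetic $\N$, and the finite lists over $R$ with length, components and concatenation.

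\begin{lemma}\label{le:HF}
If $HF(R)\equiv HF(R')$, then $L(R)\equiv L(R')$. The converse holds if $R$ is connected.
\end{lemma}
\begin{proof}
Elements of $\N_R$ and of $R^{(\N)}$ are lists over $R$, up to trailing zeros. The operations of $L(R)$ are given by finite sums of products of components, which are defined in $S(R,\N)$ through lists of partial sums. So $L(R)$ is uniformly interpretable in $S(R,\N)$.

If $R$ is connected and $L(R)\equiv L(R')$, then $R'$ is connected, and $\N_R=\N_{R'}=\N$. The pairs $(s,n)$ with $s_i=0$ for $i\geq n$ then represent the lists of length $n$. This interprets $S(R,\N)$ in $L(R)$ and $S(R',\N)$ in $L(R')$ by the same formulas.
\end{proof}

\subsection{Non-standard free algebras}

Let $\MF$ be the free $R$-algebra on $z_0,z_1,\ldots$, and let $w_0=1,w_1,w_2,\ldots$ be an effective list of its monomials without repetitions. We identify $f=\sum f_iw_i$ with the sequence $(f_i)\in R^{(\N)}$. For $n\in\N$ let $\MF_n$ be the subalgebra generated by $z_0,\ldots,z_{n-1}$, and for $\nu\in\N_R$ put $\MF_\nu=\sum_n\tv{\nu=n}\MF_n$. We write $\deg f\leq\nu$ if $\deg(\tv{\nu=n}f)\leq n$ for all $n$. For $\bar a\in D^{(\N)}$ let $f(\bar a)\in D$ be the result of the substitution $z_i\mapsto a_i$.

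\begin{lemma}\label{le:free}
The following hold uniformly.
\begin{itemize}
\item[1)] The ring operations of $\MF$ and the relations $f\in\MF_\nu$ and $\deg f\leq\nu$ are definable in $L(R)$.
\item[2)] The map $(f,\bar a)\mapsto f(\bar a)$ is definable in $L(D)$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose computable functions $p,q,l$ such that $w_i=w_{p(i,k)}w_{q(i,k)}$ with $|w_{p(i,k)}|=k$ for $k\leq|w_i|$, and $w_i=\prod_{k<|w_i|}z_{l(i,k)}$. For all $\iota$ we have
\[
(f+g)[\iota]=f[\iota]+g[\iota],\qquad
(fg)[\iota]=\sum_{\kappa<|w_\iota|+1}f[p(\iota,\kappa)]\,g[q(\iota,\kappa)],
\]
because both sides are local in $\iota$ and agree on $\N$. The two relations in 1) say, respectively, that for all $\iota$
\[
\tv{w_\iota\text{ contains some }z_j\text{ with }j\geq\nu}\,f[\iota]=0,\qquad \tv{|w_\iota|>\nu}\,f[\iota]=0 .
\]
Finally, for every $\nu$ such that $\forall\iota\ f[\nu+\iota]=0$,
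\[
f(\bar a)=\sum_{\iota<\nu}f[\iota]\prod_{\kappa<|w_\iota|}\bar a[l(\iota,\kappa)] .
\]
All these expressions are definable by Lemma \ref{le:recursion}.
\end{proof}

Let $\M\equiv L(R)$, with first two sorts $R^\M$ and $N^\M$. The formulas of Lemma \ref{le:free} define in $\M$ a ring $\MF(\M)$, which is the directed union of its subrings $\MF_\nu(\M)$, $\nu\in N^\M$. Following the terminology of \cite{MN}, we call these rings \emph{non-standard free algebras}. Their elements are $R^\M$-linear combinations of words, where both the number of summands and the lengths of the words are measured in $N^\M$.

We call $\M$ \emph{standard} if every $\nu\in N^\M$ satisfies $\nu\leq k$ for some $k\in\N$.

\begin{lemma}\label{le:standard}
If $\M\equiv L(R)$ is standard, then there is an isomorphism $\M\to L(R^\M)$ which is the identity on $R^\M$.
\end{lemma}
\begin{proof}
For fixed $k,m\in\N$ the following are first-order properties of $L(R)$.
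\begin{itemize}
\item The map $\nu\mapsto(\tv{\nu=i})_{i\leq k}$ is a bijection from $\{\nu\mid\nu\leq k\}$ onto the set of $(k+1)$-tuples of orthogonal idempotents with sum $1$. If $\nu\leq k<m$, then $\tv{\nu=m}=0$.
\item For $\nu,\mu\leq k$ the element $\tv{\nu+\mu=m}$ is the sum of the products $\tv{\nu=i}\tv{\mu=j}$ with $i,j\leq k$ and $i+j=m$, and similarly for $\nu\mu$. Also $s[\nu]=\sum_{i\leq k}\tv{\nu=i}s[i]$.
\item The map $s\mapsto(s[i])_{i<k}$ is a bijection from $\{s\mid\forall\iota\ s[k+\iota]=0\}$ onto $R^k$.
\item For every $s$ there is $\nu$ with $\forall\iota\ s[\nu+\iota]=0$.
\end{itemize}
They hold in $\M$. If $\M$ is standard, they show that $\nu\mapsto(\tv{\nu=i})_{i\in\N}$ and $s\mapsto(s[i])_{i\in\N}$ give the required isomorphism.
\end{proof}

\section{Interpretability in $\MA_R(X)$}

From now on $\MA=\MA_R(X)$, and $x,y$ are two distinct letters.

\subsection{Basic facts}

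\begin{lemma}\label{le:centralizer}
For $N\geq1$ the centralizer of $x^N$ in $\MA$ is $R[x]$. The center of $\MA$ is $R$.
\end{lemma}
\begin{proof}
Let $b\notin R[x]$. Among the monomials of $b$ of the form $x^jzv$, with $z\neq x$ a letter, choose one with $j$ maximal. Then $x^{N+j}zv$ occurs in $x^Nb$ but not in $bx^N$. This proves the first claim, and the second follows from $R[x]\cap R[y]=R$.
\end{proof}

Consider the formula
\[
Pol(a_1,b_1,a_2,b_2)=\forall c\,\forall w\,\exists d\,\exists u_1\exists u_2\,
\Bigl(cd=dc\ \wedge\bigwedge_{i=1,2} b_iw-wd=a_iu_i-u_ic\Bigr).
\]
For $w=1$ and scalars $c,d$ the equation says that $a_i-c$ divides $b_i-d$. This is the condition used in \cite{KM} to define polynomial subrings of commutative polynomial rings. Letting $c$ and $w$ range over the whole algebra makes the nature of the scalars irrelevant.

\begin{lemma}\label{le:pol}
$\MA\models Pol(a_1,b_1,a_2,b_2)$ if and only if there is $f\in R[t]$ with $b_1=f(a_1)$ and $b_2=f(a_2)$.
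\end{lemma}
\begin{proof}
Given $f$, take $d=f(c)$. The elements $u_i$ exist by linearity, since
\[
a^kw-wc^k=au-uc\quad\text{for}\quad u=\sum_{j<k}a^{k-1-j}wc^j .
\]

Conversely, suppose that the formula holds. Take $w=y$ and $c=x^N$, where $N\geq 1$ exceeds the degrees of $a_1$ and $a_2$. By Lemma \ref{le:centralizer} we have $d=\sum d_jx^j$ with $d_j\in R$. Put $f=\sum_k d_{Nk}t^k$. Fix $i$ and omit it from the notation, so that
\begin{equation}\label{eq:linear}
by-yd=au-ux^N .
\end{equation}
Let $I$ be the ideal generated by the letters other than $x$. In $\MA/I=R[x]$ equation (\ref{eq:linear}) becomes $(x^N-a)u=0$. The image of $x^N-a$ is monic, so $u\in I$.

The monomials $vzx^j$, with $z\neq x$ a letter, form an $R$-basis of $I$. Define an $R$-linear map $\pi:I\to\MA$ by $\pi(vyx^{Nk})=a^kv$, and let $\pi$ vanish on the remaining monomials. If $m=vyx^{Nk}$, then $\pi(am)=a^{k+1}v=\pi(mx^N)$. For every other monomial $m\in I$ both $\pi(am)$ and $\pi(mx^N)$ are zero. Hence $\pi$ kills the right side of (\ref{eq:linear}). It maps the left side to $b-f(a)$, so $b=f(a)$.
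\end{proof}

\subsection{Interpretation of $\N_R$ in $\MA_R(X)$}

For $\nu\in\N_R$ and an element $a$ of a unitary $R$-algebra put $a^\nu=\sum_i\tv{\nu=i}a^i$, where $a^0=1$.

\begin{lemma}\label{le:arithmetic}
The following are uniformly interpretable in $\MA$:
\begin{itemize}
\item[1)] the ring $R[t]$, together with composition and the evaluation map $R[t]\times\MA\to\MA$;
\item[2)] the semiring $\N_R$, together with the map $(a,\nu)\mapsto a^\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
1) By Lemma \ref{le:pol}, the formula $\forall a'\forall b'\,(Pol(a,0,a',b')\to b'=0)$ says that $a$ is not a root of a non-zero polynomial in $R[t]$: if it is, take $a'=x$. Consider the pairs $(a,b)$ such that $a$ satisfies this formula and $Pol(a,b,a,b)$ holds. Each of them codes the unique $f$ with $b=f(a)$, and every $f$ is coded by $(x,f(x))$. The value $f(a')$ is the unique $b'$ with $Pol(a,b,a',b')$. A polynomial is determined by the function it induces on $\MA$, so equality, sum, product and composition are definable on codes.

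2) We claim that $f$ has the form $t^\nu$ if and only if $f(1)=1$ and $f(ab)=f(a)f(b)$ for all commuting $a,b\in\MA$. Necessity is clear. Conversely, let $f=\sum f_it^i$ and take $a=x$, $b=x^N$ with $N>\deg f$. Then
\[
\sum_i f_ix^{i+Ni}=\sum_{i,j}f_if_jx^{i+Nj},
\]
and the exponents on the right are distinct. So the $f_i$ are orthogonal idempotents, and their sum is $f(1)=1$. This proves the claim. It remains to note that $t^\nu$ determines $\nu$, that $t^{\nu+\mu}=t^\nu t^\mu$ and $t^{\nu\mu}=t^\nu\circ t^\mu$, and that $a^\nu$ is the value of $t^\nu$ at $a$.
\end{proof}

In particular $\tv{\mu=\mu'}=0^{|\mu-\mu'|}$ is definable in $\MA$, by Lemma \ref{le:recursion}, item 1).

\subsection{Interpretation of $L(\MA)$ in $\MA$}

\begin{theorem}\label{th:lists}
The structure $L(\MA)$ is interpretable in $\MA=\MA_R(X)$ uniformly in $R$ and $X$, with $\MA$ itself as the first sort. In particular, $L(R)$ is uniformly interpretable in $\MA$.
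\end{theorem}
\begin{proof}
By Lemma \ref{le:arithmetic} only the sequences remain to be interpreted. Given $p,q,c\in\MA$ and $\nu\in\N_R$, consider the following definable relation between $\mu\in\N_R$ and $a\in\MA$:
\begin{equation}\label{eq:code}
c-p^\iota q\,a\,q\,p^\kappa\in p^{\iota+1}\MA+\MA p^{\kappa+1},\qquad\text{where }\iota=\min(\mu,\nu),\quad\kappa=\nu-\iota .
\end{equation}
Call $(p,q,c,\nu)$ a \emph{code} if this relation is the graph of a function $F:\N_R\to\MA$ such that
\[
F(\nu)=0,\qquad \tv{\mu=\mu'}\bigl(F(\mu)-F(\mu')\bigr)=0\quad\text{for all }\mu,\mu' .
\]
The set of codes is definable. The function $F$ of a code is local, and $F(i)=F(\nu)=0$ for $i\geq\max\nu$. Hence $F(\mu)=s[\mu]$ for the sequence $s=(F(i))_i\in\MA^{(\N)}$. Two codes give the same sequence if and only if they give the same function, and this is a definable condition.

We must show that every $s\in\MA^{(\N)}$ has a code. Choose $n$ with $s_j=0$ for $j\geq n$, and take
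\[
p=x,\qquad q=y,\qquad \nu=n,\qquad c=\sum_{j\leq n}x^jy\,s_j\,yx^{n-j}.
\]
For $i\leq n$ put $J_i=x^{i+1}\MA+\MA x^{n-i+1}$. The summands of $c$ with $j\neq i$ lie in $J_i$. Moreover $J_i$ is spanned by monomials, none of which has the form $x^iyvyx^{n-i}$. So for $e\in R$ and $a\in\MA$
\[
e\,(c-x^iy\,a\,yx^{n-i})\in J_i\iff ea=es_i .
\]
Condition (\ref{eq:code}) holds if and only if the left side holds for every $i\leq n$ with $e=\tv{\iota=i}$. Therefore (\ref{eq:code}) is equivalent to $a=s[\iota]$, and $s[\iota]=s[\mu]$ by the choice of $n$. Thus $(x,y,c,n)$ is a code of $s$.
\end{proof}

The letters $x,y$ served only to prove that codes exist, and they do not occur in the formulas. This is why the theorem covers infinite rank.

\subsection{Definability of bases}

\begin{theorem}\label{th:bases}
For every finite $n\geq2$ there is a formula which, for every $R$, defines the set of free bases in the free $R$-algebra of rank $n$.
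\end{theorem}
\begin{proof}
A tuple $(a_0,\ldots,a_{n-1})$ is a basis if and only if, for some sequence $\bar a$ beginning with it, $f\mapsto f(\bar a)$ is a bijection from $\MF_n$ to $\MA$. Apply Lemma \ref{le:free} and Theorem \ref{th:lists}.
\end{proof}

\section{Tarski-type questions over commutative rings}

We begin with the rank. Put $[a,b]=ab-ba$. For $n\geq1$ let $\rho_n$ be the positive $\forall\exists$-sentence which says: for all $a_0,\ldots,a_n$ there are $c_1,\ldots,c_n$ such that each of the elements $[a_j,a_k]$ and $[a_j,a_ja_k]$ has the form $[c_1,u_1]+\cdots+[c_n,u_n]$.

\begin{theorem}\label{th:rank}
$\MA_R(X)\models\rho_n$ if and only if $|X|\leq n$. On the other hand, the existential theory of $\MA_R(X)$ does not depend on $X$.
\end{theorem}
\begin{proof}
If $|X|\leq n$, let the $c_i$ run over all letters. The identity $[uv,w]=[u,vw]+[v,wu]$ shows that every commutator has the required form.

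Suppose that $|X|>n$ and $\rho_n$ holds. Being positive, it holds in the quotient $\MA_K(x_0,\ldots,x_n)$, where $K$ is a quotient field $R/\mathfrak m$. Apply it there with $a_j=x_j$. We may assume that all $c_i$ and $u_i$ have zero constant term. Let $V$ be the span of the letters, $\ell_i\in V$ the linear part of $c_i$, and $U$ the span of the $\ell_i$. Comparing terms of degree two in the expressions for $[x_j,x_k]$ gives $[V,V]\subseteq[U,V]$. So the tensor algebra of $V/U$ is commutative. It follows that $\dim V/U=1$ and that the $\ell_i$ are linearly independent.

Choose $x_j\notin U$ and $k\neq j$. Let $\zeta$ be the functional on $V$ with kernel $U$ and $\zeta(x_j)=1$, and let $\xi$ be the coordinate functional of $x_k$. Write $[x_j,x_jx_k]=\sum[c_i,u_i]$, and let $m_i$ be the linear part of $u_i$. In degree two we get $\sum[\ell_i,m_i]=0$. Applying $\mathrm{id}\otimes\zeta$ gives $\sum\zeta(m_i)\ell_i=0$, so all $m_i$ lie in $U$. Hence the component of degree three of $\sum[c_i,u_i]$ lies in $[U,V^2]$, on which $\zeta\otimes\xi\otimes\zeta$ vanishes. But this functional takes the value $-1$ on $[x_j,x_jx_k]$, a contradiction.

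The last statement holds because the elements $x^iy$ generate a free subalgebra. So every finitely generated subring of $\MA_R(Y)$ embeds in $\MA_R(X)$.
\end{proof}

\begin{theorem}\label{th:tarski}
Let $R,R'$ be arbitrary non-zero commutative unitary rings and $|X|,|Y|\geq2$. Then $\MA_R(X)\equiv\MA_{R'}(Y)$ if and only if
\begin{itemize}
\item[1)] $|X|=|Y|$ or both $X$ and $Y$ are infinite, and
\item[2)] $L(R)\equiv L(R')$.
\end{itemize}
If $R$ is connected, then 2) is equivalent to $HF(R)\equiv HF(R')$.
\end{theorem}
\begin{proof}
Necessity follows from Theorems \ref{th:rank} and \ref{th:lists}. By Lemma \ref{le:free} the rings $\MF_n$ and $\MF$ are uniformly definable in $L(R)$. If $|X|=n$, then $\MA_R(X)\cong\MF_n$. If $X$ is infinite, then $\MA_R(X)\equiv\MF$ by Fra\"{\i}ss\'e's criterion, applied to the isomorphisms induced by bijections between finite sets of letters. This proves sufficiency. The last statement is Lemma \ref{le:HF}.
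\end{proof}

\begin{cor}\label{co:noetherian}
Let $R=R_1\times\cdots\times R_m$ with all $R_i$ connected, as is the case for every Noetherian ring. Then condition 2) of Theorem \ref{th:tarski} may be replaced by the following: $R'\cong R'_1\times\cdots\times R'_m$ with $HF(R_i)\equiv HF(R'_i)$ for all $i$.
\end{cor}
\begin{proof}
We have $\MA_R(X)=\prod\MA_{R_i}(X)$, and finite direct products preserve elementary equivalence \cite{Hodges}. This gives sufficiency.

Conversely, let $\MA\equiv\MA'=\MA_{R'}(Y)$. Then $\MA'$, like $\MA$, has $m$ primitive central idempotents, with sum $1$. Let $\bar e$ list those of $\MA$. For some ordering $\bar e'$ of those of $\MA'$ we have $(\MA,\bar e)\equiv(\MA',\bar e')$. Otherwise choose, for each of the $m!$ orderings, a formula false of it and true of $\bar e$. The conjunction of these formulas would be satisfied by an ordering in $\MA$ and by none in $\MA'$. Thus $e_i\MA\equiv e'_i\MA'$, and Theorem \ref{th:tarski} applies to each factor.
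\end{proof}

\begin{remark}\label{re:boolean}
In general $L$ cannot be replaced by $HF$. For a Boolean ring $R$ the algebra $\MA_R(X)$ is the bounded Boolean power of $\MA_{\mathbb Z/2}(X)$ by $R$. Bounded Boolean powers of a structure by elementarily equivalent Boolean algebras are elementarily equivalent \cite{Burris}. Let $R$ consist of the finite and cofinite subsets of $\N$, and $R'$ of all subsets. Both are infinite and atomic, so $R\equiv R'$ by Tarski's classification of Boolean algebras, and $\MA_R(X)\equiv\MA_{R'}(X)$. However, the weak second order sentence ``for every $r$, either $r$ or $1-r$ lies above only finitely many atoms'' holds in $R$ and fails in $R'$.
\end{remark}

\section{Rings elementarily equivalent to $\MA_R(X)$}

Let $B\equiv\MA$. The formulas of Theorem \ref{th:lists} interpret in $B$ a structure elementarily equivalent to $L(\MA)$, with first sort $B$. Inside it lies a structure $\M_B\equiv L(R)$ whose first sort is the center of $B$. So $b^\nu$ and $f(\bar a)$ make sense in $B$, for $\nu\in N^{\M_B}$, $f\in\MF(\M_B)$ and $\bar a$ in the sort of sequences, and they keep their first-order properties. We call $B$ \emph{standard} if $\M_B$ is standard.

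\begin{lemma}\label{le:acc}
A ring $B\equiv\MA_R(X)$ is standard in each of the following cases:
\begin{itemize}
\item[1)] $B$ satisfies the ascending chain condition on principal right ideals;
\item[2)] $R$ is a domain and $B$ has a right or left Noetherian proper centralizer.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the following property of an element $b$: if $b^\mu$ is a left or right multiple of $b^{\mu'}$, then $\mu'\leq\mu$. In $\MA$ every letter has it. If $R$ is a domain, then every non-central element has it, by comparison of degrees. So $B$ contains such an element $b$, and in case 2) we may assume that its centralizer is Noetherian. Let $C$ be $B$ in case 1), and this centralizer in case 2). Then $C$ contains all the powers $b^\mu$.

Suppose that some $\nu\in N^{\M_B}$ is not bounded by any $k\in\N$, and put $\nu_k=\max(\nu,k)-k$. Then $\nu_{k+1}\leq\nu_k$. Also $\nu_k\not\leq\nu_{k+1}$, since otherwise $\nu\leq k$. Hence the chains $b^{\nu_k}C$ and $Cb^{\nu_k}$ are strictly ascending, a contradiction.
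\end{proof}

\subsection{Finite rank}

Once Theorem \ref{th:lists} is available, the next argument follows the scheme of \cite{DM,MN}.

\begin{theorem}\label{th:models}
Let $|X|=n$ be finite. A ring $B$ is elementarily equivalent to $\MA_R(X)$ if and only if $B\cong\MF_n(\M)$ for some $\M\equiv L(R)$. The structure $\M$ is determined by $B$ up to isomorphism.
\end{theorem}
\begin{proof}
If $\M\equiv L(R)$, then $\MF_n(\M)\equiv\MF_n\cong\MA$ by Lemma \ref{le:free}. Conversely, $\MA$ satisfies the sentence saying that $f\mapsto f(\bar a)$ is a ring isomorphism $\MF_n\to\MA$ for some $\bar a$. So $B\equiv\MA$ implies $B\cong\MF_n(\M_B)$.

For uniqueness take $\MA=\MF_n$, as defined in $L(R)$. The natural isomorphism $L(R)\to\M_\MA$ is definable in $L(R)$. It sends $\alpha\in R$ to $\alpha w_0$. It sends $\nu$ to the unique $\nu'$ such that $z_0^{\nu'}[\iota]=\tv{w_\iota=z_0^\nu}$ for all $\iota$. It sends $s$ to the unique $s'$ such that $s'[\nu']=s[\nu]w_0$ for all $\nu$. In any $\M\equiv L(R)$ the same formulas define an isomorphism $\M\to\M_{\MF_n(\M)}$.
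\end{proof}

Describing a finitely generated structure by one sentence, with the help of an interpreted arithmetic, is a well-known method \cite{Nies,AKNS,DFI}. In the next theorem the center is arbitrary, and the sentence does not depend on it.

\begin{theorem}\label{th:sentence}
For every finite $n\geq2$ there is a sentence $\Phi_n$ with the following property. Let $B$ be a ring generated by its center $Z$ and finitely many further elements. Then $B\models\Phi_n$ if and only if $B$ is non-zero, unitary, and a free associative $Z$-algebra of rank $n$.
\end{theorem}
\begin{proof}
For a basis $\bar a=(a_0,\ldots,a_{n-1})$ of $\MA$ put $\MA_{\leq\nu}=\{f(\bar a)\mid f\in\MF_n,\ \deg f\leq\nu\}$. By Lemma \ref{le:free} and Theorem \ref{th:lists}, one formula with parameters $\bar a$ defines this family of sets for all $R$.

Let $\Phi_n$ say the following about a ring $B$ with center $Z$. It has an identity $1\neq0$. The formulas of Lemma \ref{le:arithmetic} interpret in it a commutative semiring $N$ with $0$ and $1$. Finally, for some $a_0,\ldots,a_{n-1}\in B$ the above formula defines a family of additive subgroups $B_{\leq\nu}$, $\nu\in N$, such that
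\begin{itemize}
\item[a)] every element of $B$ is uniquely of the form $\alpha+\sum a_ib_i$ with $\alpha\in Z$ and $b_i\in B$;
\item[b)] $B_{\leq0}=Z$ and $B_{\leq\nu+1}=Z+\sum a_iB_{\leq\nu}$;
\item[c)] $B=\bigcup_\nu B_{\leq\nu}$, and $B_{\leq\nu+\mu}$ contains $B_{\leq\nu}$ and all products $bb'$ with $b\in B_{\leq\nu}$, $b'\in B_{\leq\mu}$;
\item[d)] for every $\nu$ there is $b$ such that, for all $\mu$, if $b\in B_{\leq\mu\nu}$ then $\nu\leq\mu$.
\end{itemize}
Free algebras of rank $n$ satisfy $\Phi_n$. For d) take $b=a_0^{\nu^2}$ and note that $\nu^2\leq\mu\nu$ implies $\nu\leq\mu$ in $\N_R$.

Now let $B\models\Phi_n$ be generated by $Z$ and a finite set $G$. By c) we have $G\subseteq B_{\leq\nu}$ for some $\nu$, and then b) and c) give $B=\bigcup_{k\in\N}B_{\leq k\nu}$. By d) we get $\nu\leq k$ for some $k\in\N$, so $G\subseteq B_{\leq k}$. By b) this set is spanned over $Z$ by words in the $a_i$. Hence the $a_i$ generate the $Z$-algebra $B$. If a polynomial $f=\alpha+\sum z_if_i$ over $Z$ vanishes at $\bar a$, then a) gives $\alpha=0$ and $f_i(\bar a)=0$. So $f=0$ by induction on the degree.
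\end{proof}

\begin{cor}\label{co:free}
Let $X$ be finite, $B\equiv\MA_R(X)$, and let $Z$ be the center of $B$. The following are equivalent:
\begin{itemize}
\item[1)] $B$ is standard;
\item[2)] $B\cong\MA_Z(X)$;
\item[3)] $B$ is finitely generated as a $Z$-algebra.
\end{itemize}
These conditions imply $L(Z)\equiv L(R)$, and they hold in both cases of Lemma \ref{le:acc}.
\end{cor}
\begin{proof}
Since $B\cong\MF_n(\M_B)$, Lemma \ref{le:standard} shows that 1) implies 2). If 2) holds, then $\M_B\cong L(Z)$ by Theorem \ref{th:lists}, which gives 1) and $L(Z)\equiv L(R)$. Conditions 2) and 3) are equivalent by Theorem \ref{th:sentence}.
\end{proof}

The second theorem of \cite{KM} is case 2) of Lemma \ref{le:acc} with $R$ an infinite field.

\begin{cor}
If the ring $R$ is finitely generated and $X$ is finite, then one sentence determines $\MA_R(X)$ up to isomorphism among all finitely generated rings.
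\end{cor}
\begin{proof}
By \cite{AKNS} there is a sentence $\varphi_R$ that determines $R$ among the finitely generated commutative unitary rings. Let $B$ be a finitely generated ring which satisfies $\Phi_{|X|}$ and whose center $Z$ satisfies $\varphi_R$. Then $B\cong\MA_Z(X)$. The ring $Z$ is a quotient of $B$, hence finitely generated, so $Z\cong R$.
\end{proof}

\subsection{Infinite rank}

In infinite rank no tuple of parameters names a basis, and we describe the models through their free subalgebras. The following definition is a finite-depth version of the extension property familiar from the study of $L_{\infty\omega}$-free algebras \cite{EM,MS}.

\begin{definition}
Let $\M\equiv L(R)$ and let $B$ be a ring. An \emph{$\M$-chart of rank $\nu\in N^\M$} is a ring embedding $\MF_\nu(\M)\to B$. Every chart is \emph{$0$-extendable}. A chart of rank $\nu$ is \emph{$(k+1)$-extendable} if, for every $\mu\in N^\M$ and every finite $T\subseteq B$, it extends to a $k$-extendable chart of rank at least $\nu+\mu$ whose image contains $T$.
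\end{definition}

\begin{theorem}\label{th:infinite}
Let $X$ be infinite. A ring $B$ is elementarily equivalent to $\MA_R(X)$ if and only if there is $\M\equiv L(R)$ such that $B$ has a $k$-extendable $\M$-chart for every $k\in\N$. In that case one can take $\M=\M_B$ and use only charts that are linear over the center of $B$.
\end{theorem}
\begin{proof}
Suppose that such charts exist. The ring $\MF(\M)$ is the directed union of the $\MF_\nu(\M)$, so the sets $I_k$ of $k$-extendable charts satisfy Fra\"{\i}ss\'e's criterion. Hence $B\equiv\MF(\M)\equiv\MF\equiv\MA$.

For the converse we define formulas $E_k(\bar a,\nu)$ in the language of $L(\MA)$, using Lemma \ref{le:free}. Let $E_0(\bar a,\nu)$ say that $f\mapsto f(\bar a)$ is injective on $\MF_\nu$. Let $E_{k+1}(\bar a,\nu)$ say that $E_0(\bar a,\nu)$ holds and that, for every $\mu$ and every sequence $\bar b$, there are $\bar a'$ and $\nu'\geq\nu+\mu$ with
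\[
E_k(\bar a',\nu'),\qquad \forall f\in\MF_\nu\ \ f(\bar a')=f(\bar a),\qquad\forall\iota\ \exists g\in\MF_{\nu'}\ \ \bar b[\iota]=g(\bar a').
\]
If the first $n$ terms of $\bar a$ are distinct letters, then $E_k(\bar a,n)$ holds in $\MA$. This follows by induction on $k$, by appending the new letters that occur in $\bar b$ and at least $\max\mu$ further letters.

By Theorem \ref{th:lists}, every $E_k$ is therefore satisfied by some pair $(\bar a,\nu)$ over any $B\equiv\MA$. Over $B$, as over $\MA$, the maps $f\mapsto f(\bar a)$ are homomorphisms of algebras over the center. Also, every finite subset of $B$ lies among the terms of some sequence $\bar b$, since for each size of the subset this is a sentence true in $\MA$. By induction on $k$, a pair satisfying $E_k$ gives a $k$-extendable $\M_B$-chart.
\end{proof}

We now examine what remains of the second theorem of \cite{KM} in infinite rank. Non-free algebras that are equivalent to free ones in infinitary logic are known in many varieties \cite{EM,MS}. The example below is modeled on the Baer--Specker group.

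\begin{theorem}\label{th:standard-infinite}
Let $K$ be a field and $X$ an infinite set.
\begin{itemize}
\item[1)] Let $B\equiv\MA_K(X)$ have a Noetherian proper centralizer. Then its center $K'$ is a field with $HF(K')\equiv HF(K)$, and $B$ is a directed union of free $K'$-subalgebras of finite rank. If $B$ is countably generated over $K'$, then it is a retract of a free $K'$-algebra.
\item[2)] There is a non-free $K$-algebra $B\equiv\MA_K(X)$ all of whose proper centralizers are isomorphic to $K[t]$.
\end{itemize}
\end{theorem}
\begin{proof}
1) We have $K'\equiv K$. By Lemmas \ref{le:acc} and \ref{le:standard}, $\M_B\cong L(K')$, so $HF(K')\equiv HF(K)$ by Lemma \ref{le:HF}. Use only $K'$-linear charts. Their images are free subalgebras of finite rank. Since a $2$-extendable chart exists, every finite set lies in the image of a $1$-extendable chart. So these images form a directed family with union $B$.

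If $B$ is countably generated, choose in this family a chain $F_1\subseteq F_2\subseteq\cdots$ with union $B$. Let $\pi:E\to B$ be an epimorphism from a free algebra. It has a section over the free algebra $F_1$. Suppose that a section over $F_i$ is given. By $1$-extendability, $F_{i+1}$ lies in a free subalgebra whose basis extends a basis of $F_i$. Lifting the new basis elements extends the section to this subalgebra, and hence to $F_{i+1}$. In the limit we obtain a section of $\pi$.

2) Let $P=K[u,v]$, and let $M=P^{\N}$ be the module of all sequences in $P$. Make $M$ a $K[x]$-bimodule, with $x$ acting as $u$ on the left and as $v$ on the right. Let $B$ be the tensor algebra of $M$ over $K[x]$. Call a finite tuple in $M$ \emph{good} if it is a $P$-basis of a direct summand with a complement isomorphic to $M$. The element $x$ and a good tuple freely generate a subalgebra of $B$, which is a retract of $B$.

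Any $g_1,\ldots,g_l\in M$ lie in the span of an arbitrarily long good tuple. Indeed, put $\gamma_i=(g_1(i),\ldots,g_l(i))\in P^l$. As $P$ is Noetherian, for every large $r$ we can write $\gamma_i=\sum_{j<r}m_j(i)\gamma_j$ for all $i$, where $m_j(i)\in P$ and $m_j(i)=\delta_{ij}$ for $i<r$. Then $g_h=\sum_{j<r}g_h(j)m_j$ and
\[
M=Pm_0\oplus\cdots\oplus Pm_{r-1}\oplus\{m\mid m(i)=0\text{ for }i<r\}.
\]
Applying this to the complement of a good tuple, we see that every good tuple extends to an arbitrarily long good tuple whose span contains a given finite set. So the $L(K)$-charts given by $x$ and good tuples are $k$-extendable for all $k$. By Theorem \ref{th:infinite}, $B\equiv\MA_K(X)$.

Let $b\notin K$ lie in the image $F$ of such a chart. Every element of $B$ lies in the image $F'$ of an extension of that chart. By Bergman's theorem \cite{Bergman}, the centralizer of $b$ in the free algebra $F'$ is a polynomial ring $K[p]$. Since $b$ is a non-constant polynomial in $p$, comparing degrees in the new generators gives $p\in F$. So the centralizer of $b$ in $B$ equals its centralizer in $F$ and is isomorphic to $K[t]$. In particular the center of $B$ is $K$.

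Suppose that $B$ is free, necessarily over $K$, with basis $Y$. Choose a countable $Y_0\subseteq Y$ such that the subalgebra $B_0$ generated by $Y_0$ contains $x$ and all the unit vectors $e_i\in M$. Let $\rho:B\to B_0$ be a retraction. Take $m=(\alpha_iu^i)_i\in M$ with arbitrary $\alpha_i\in K$. For every $k$ we have $m\in\sum_{i<k}\alpha_ix^ie_i+x^kB$, and so $m-\rho(m)\in x^kB$. As $x$ has positive degree in $Y$, it follows that $m=\rho(m)\in B_0$. But these elements $m$ form a space of uncountable dimension, while $B_0$ has countable dimension.
\end{proof}

\section{Non-unitary free associative algebras}\label{se:nonunitary}

Let $\MA^0=\MA^0_R(X)$ be the free non-unitary algebra, that is, the ideal of elements of $\MA$ with zero constant term. Similarly put $\MF^0_n(\M)=\{f\in\MF_n(\M)\mid f[0]=0\}$. In \cite{KM} the scalars are recovered from $\MA^0$ by a method that needs finite rank. We use instead an identity of the kind that appears in Martindale's work on the extended centroid \cite{Martindale}.

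\begin{lemma}\label{le:scalars}
The ring $R$ and its action on $\MA^0$ are uniformly interpretable in $\MA^0$. Hence so is the ring $\MA=R\oplus\MA^0$ with its ideal $\MA^0$.
\end{lemma}
\begin{proof}
Call a map $\phi:\MA^0\to\MA^0$ a \emph{multiplier} if $\phi(c)c'=c\phi(c')$ for all $c,c'$. By Lemma \ref{le:centralizer} a multiplier satisfies $\phi(x)\in R[x]$ and $\phi(y)\in R[y]$. So $\phi(x)y=x\phi(y)$ gives $\phi(x)=\alpha x$ with $\alpha\in R$. Then $x\phi(c)=\alpha xc$, and $\phi(c)=\alpha c$ for all $c$.

Consider the definable set of pairs $(a,b)$ for which $\{(c,d)\mid\forall w\ (awd=bwc)\}$ is the graph of a multiplier. Each such pair codes a scalar, and $(x,\alpha x)$ codes $\alpha$. Equality, sum and product of scalars are defined through their action.
\end{proof}

A ring $B$ is \emph{residually nilpotent} if $\bigcap_kB^k=0$. Para-free algebras are residually nilpotent by definition.

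\begin{theorem}\label{th:nonunitary}
The following hold.
\begin{itemize}
\item[1)] $\MA^0_R(X)\equiv\MA^0_{R'}(Y)$ if and only if conditions 1) and 2) of Theorem \ref{th:tarski} are satisfied.
\item[2)] If $|X|=n$ is finite, then $B\equiv\MA^0_R(X)$ if and only if $B\cong\MF^0_n(\M)$ for some $\M\equiv L(R)$.
\item[3)] If $X$ is finite and $R$ is connected, then the residually nilpotent rings elementarily equivalent to $\MA^0_R(X)$ are exactly the free algebras $\MA^0_{R'}(X)$ with $HF(R')\equiv HF(R)$. In particular, every para-free algebra elementarily equivalent to $\MA^0_K(X)$ is free.
\end{itemize}
\end{theorem}
\begin{proof}
In 1) necessity follows from Lemma \ref{le:scalars} and Theorem \ref{th:tarski}. Sufficiency in 1) and 2) is proved as in Theorems \ref{th:tarski} and \ref{th:models}, because the condition $f[0]=0$ is definable in $L(R)$.

Let $|X|=n$ and $B\equiv\MA^0$. Lemma \ref{le:scalars} gives a ring $B^1\supseteq B$ with $(B^1,B)\equiv(\MA,\MA^0)$. The pair $(\MA,\MA^0)$ satisfies the sentence saying that, for some $\bar a$, the map $f\mapsto f(\bar a)$ is an isomorphism from $\MF^0_n$ onto $\MA^0$. Hence $B\cong\MF^0_n(\M)$ for $\M=\M_{B^1}$. This proves 2).

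If $R$ is connected, then $N^\M\equiv\N$. So if $\M$ is not standard, some $\nu$ exceeds every $k\in\N$. Then the non-zero element $z_0^\nu=z_0^kz_0^{\nu-k}$ lies in $B^k$ for all $k$. Therefore, for residually nilpotent $B$, the structure $\M$ is standard, and $B\cong\MA^0_{R'}(X)$ with $R'=R^\M$ by Lemma \ref{le:standard}. Free algebras are residually nilpotent, so 3) follows from 1) and Lemma \ref{le:HF}.
\end{proof}

\section{Some open problems}

Theorem \ref{th:standard-infinite} does not decide freeness for countably generated algebras.

\begin{problem}\label{pr:countable}
Let $X$ be infinite and let $B\equiv\MA_K(X)$ have a Noetherian proper centralizer. If $B$ is countably generated over its center, must it be free?
\end{problem}

By Theorem \ref{th:standard-infinite}, a counterexample would be a non-free retract of a free algebra.

\begin{problem}
Let $X$ be infinite. Is the set of pairs $(\bar a,n)$ such that $a_0,\ldots,a_{n-1}$ form part of a free basis of $\MA_K(X)$ definable in $L(\MA_K(X))$?
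\end{problem}

A positive answer would settle Problem \ref{pr:countable} affirmatively. The defining formula would give in $B$ a family of free tuples, each of which extends within the family to a tuple generating a subalgebra that contains any prescribed element. The union of a suitable chain would then be a basis.

\begin{thebibliography}{99}

\bibitem{AKNS} M. Aschenbrenner, A. Kh\'elif, E. Naziazeno, T. Scanlon, The logical complexity of finitely generated commutative rings, Int. Math. Res. Not. 2020, no. 1, 112--166.

\bibitem{Bauval} A. Bauval, Polynomial rings and weak second-order logic, J. Symbolic Logic 50 (1985), 953--972.

\bibitem{Bergman} G. M. Bergman, Centralizers in free associative algebras, Trans. Amer. Math. Soc. 137 (1969), 327--344.

\bibitem{Burris} S. Burris, Boolean powers, Algebra Universalis 5 (1975), 341--360.

\bibitem{DM} E. Daniyarova, A. Myasnikov, Theory of interpretations I. Foundations, preprint.

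\bibitem{DFI} P. Dittmann, A. Fehm, A. Iden, Characterizing finitely generated algebras by a first-order sentence, arXiv:2612.50362.

\bibitem{EM} P. C. Eklof, A. H. Mekler, Categoricity results for $L_{\infty\kappa}$-free algebras, Ann. Pure Appl. Logic 37 (1988), 81--99.

\bibitem{Hochster} M. Hochster, Nonuniqueness of coefficient rings in a polynomial ring, Proc. Amer. Math. Soc. 34 (1972), 81--82.

\bibitem{Hodges} W. Hodges, Model Theory, Cambridge University Press, 1993.

\bibitem{KM} O. Kharlampovich, A. Myasnikov, Tarski-type problems for free associative algebras, J. Algebra 500 (2018), 589--643; arXiv:1509.04112 (the numbering cited is that of the arXiv version).

\bibitem{KMS} O. Kharlampovich, A. Myasnikov, M. Sohrabi, Rich groups, weak second order logic, and applications, arXiv:2109.13133.

\bibitem{Martindale} W. S. Martindale III, Prime rings satisfying a generalized polynomial identity, J. Algebra 12 (1969), 576--584.

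\bibitem{Mat} Yu. V. Matiyasevich, Hilbert's Tenth Problem, MIT Press, 1993.

\bibitem{MS} A. H. Mekler, S. Shelah, Almost free algebras, arXiv:math/9408213.

\bibitem{MN} A. Myasnikov, A. Nikolaev, Nonstandard polynomials: algebraic properties and elementary equivalence, arXiv:2409.14467.

\bibitem{Nies} A. Nies, Describing groups, Bull. Symbolic Logic 13 (2007), 305--339.

\end{thebibliography}

\end{document}
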